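\documentclass[reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage{microtype}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{question}[thm]{Open question}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\one}{\mathbf{1}}

\title[Vector-valued Lipschitz learning]{Vector-valued Lipschitz learning on
graphs: nonconvergence and consensus times}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 90C25; Secondary 05C81, 35J92, 65K10}
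\keywords{Lipschitz learning, midrange filter, smallest enclosing ball,
infinity-harmonic extension, graph $p$-Laplacian, consensus}

\begin{document}
\raggedbottom

\begin{abstract}
In Lipschitz learning on a finite graph, a selected vertex moves to the center
of the smallest ball containing the values of its neighbors.  For real values
and a frozen boundary, the iteration converges whenever every interior vertex
is updated infinitely often, and Amir, Nazarov, and Peres proved a polynomial
rate for the random and round-robin orders.  We show that both statements fail
for values in $\R^2$.  On a graph with $21$ interior vertices, the iteration
fails to converge for an update order with bounded gaps.  On one graph with six
interior vertices, the time needed to approach the limit within a fixed
tolerance is unbounded over bounded data, for all orders and all step sizes in
$[0,1]$.  Without a boundary, we prove dimension-free consensus bounds.  In any
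Hilbert space, round-robin Lipschitz learning on an $n$-vertex graph of
diameter $D$ reaches $\epsilon$-consensus in $O(nD^2\log(1/\epsilon))$ updates.
For $1<p<\infty$, the sharp scalar bounds for randomized $\ell^p$ relaxation
also hold in any Hilbert space.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Amir, Nazarov, and Peres \cite{ANP} determined the worst-case convergence rates
of real-valued Lipschitz learning and of its $\ell^p$ analogues.  In Lipschitz
learning, a selected vertex takes the average of the largest and smallest
neighboring values.  With frozen boundary values, the process converges to
their infinity-harmonic extension along every order that updates each interior
vertex infinitely often.  With $n$ interior vertices, both the random and the
round-robin order reach accuracy $\epsilon$ in $O(n^3\log(n/\epsilon))$ updates
\cite[Theorem~1.7 and Proposition~1.8]{ANP}.

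For vector values, such as colors or positions, the corresponding rule moves a
vertex to the center of the smallest ball containing its neighbors.  Sheffield
and Smart \cite{SS} observed that the fixed points of this rule need not be
unique.  Ba\v{c}\'ak, Hertrich, Neumayer, and Steidl \cite{BHNS} studied its
damped synchronous version, the iterated midrange filter, as a way of computing
extensions.  They proved convergence for real values.  Their proof uses
nonexpansiveness in the supremum norm, and they pointed out that in the plane
the center is not even a Lipschitz function of the points.  This leaves the
question of whether the vector-valued iteration converges, and how fast.

We show that the scalar convergence theorem is false in the plane, and that no
bound on the approximation time can depend only on the graph and the tolerance.
We also show that the main scalar bounds for consensus without a boundary hold
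in every dimension, with constants independent of the dimension.  The cases that
we do not decide are listed in Section~\ref{sec:conclusion}.

\subsection{The dynamics and notation}

Let $G=(V,E)$ be a finite connected simple graph with $n\ge2$ vertices, diameter
$D$, and average degree $d=2|E|/n$.  Let $H$ be a real Hilbert space.  A profile
is a map $f:V\to H$, and
\[
 \osc(f)=\max_{u,v\in V}|f(u)-f(v)|,\qquad
 \lVert f\rVert_\infty=\max_{u\in V}|f(u)|.
\]
For a nonempty finite family $x=(x_i)$ in $H$, put
\[
 m_p(x)=\mathop{\rm argmin}_{y\in H}\sum_i|y-x_i|^p\quad(1<p<\infty),\qquad
 m_\infty(x)=\mathop{\rm argmin}_{y\in H}\max_i|y-x_i|.
\]
An update at $u$ replaces $f(u)$ by $(Sf)(u)=m_p((f(v))_{v\sim u})$ and changes
nothing else.  The resulting process is \emph{$\ell^p$ relaxation} for
$p<\infty$ and \emph{Lipschitz learning} for $p=\infty$.  In the \emph{random
order}, the updated vertices are independent and uniform.  In the
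\emph{round-robin order}, a fixed permutation is repeated, and each repetition
is called a sweep.  The consensus time is
\[
 \tau_p(\epsilon;f_0)=\min\{t\ge0:\osc(f_t)\le\epsilon\}.
\]

In the boundary-value problem, $p=\infty$ and only the vertices of an interior
set $I\subsetneq V$ are updated.  A profile $h$ is \emph{infinity-harmonic} if
$Sh=h$ on $I$.  To treat several algorithms together, we call
\begin{equation}\label{eq:scheme}
 f_{t+1}(u)=f_t(u)+\theta_t(u)\bigl((Sf_t)(u)-f_t(u)\bigr),\qquad
 u\in I,\quad \theta_t(u)\in[0,1],
\end{equation}
a \emph{relaxation scheme}.  It is \emph{fair} if $\sum_t\theta_t(u)=\infty$ for
every $u\in I$.  Single-vertex updates in any order form a relaxation scheme.
The \emph{midrange filter} of \cite[Section~5]{BHNS} is the case
$\theta_t(u)\equiv\theta\in(0,1)$.

\subsection{Nonconvergence}

\begin{thm}[Nonconvergence in the plane]\label{thm:nonconvergence}
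There are a connected graph with boundary, having $21$ interior vertices and
maximum degree five, a profile $f_0:V\to\R^2$, an integer $K$, and a sequence of
interior vertices with the following properties.
\begin{enumerate}[label=(\alph*)]
\item Every interior vertex occurs among any $K$ consecutive terms.
\item Lipschitz learning along this sequence, started from $f_0$, does not
converge.
\end{enumerate}
\end{thm}

The sequence is a concatenation of copies of two fixed finite words, but it is
not periodic.

\subsection{Approximation time}

Our second result applies to every scheme, including the random order, the
round-robin order, and the midrange filter.

\begin{thm}[No uniform rate]\label{thm:slow}
In each statement below, $f_0$ takes values in the unit disc of $\R^2$, and $h$
is an infinity-harmonic profile to which every fair relaxation scheme started
from $f_0$ converges.
\begin{enumerate}[label=(\alph*)]
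\item There is a graph with six interior and twelve boundary vertices on which,
for every $T\ge1$, one can choose $f_0$ and $h$ so that every relaxation scheme
satisfies
\[
 \lVert f_t-h\rVert_\infty\ge\frac1{24},\qquad 0\le t\le T.
\]
\item There is a graph with eight interior and sixteen boundary vertices on
which one can choose $f_0$ and $h$ so that every relaxation scheme satisfies
\[
 \lVert f_t-h\rVert_\infty\ge\frac1{t+16},\qquad t\ge0.
\]
\end{enumerate}
\end{thm}

In both examples $h$ is the only extension of the boundary values with the least
Lipschitz constant.  The iteration thus approaches the intended solution, and
only its speed is at fault.

\subsection{Consensus for Lipschitz learning}

Now suppose that there is no boundary.

\begin{thm}[Dimension-free diameter bound]\label{thm:lipschitz-consensus}
Let $f_0:V\to H$ satisfy $\osc(f_0)\le1$, and let $0<\epsilon\le1/2$.
\begin{enumerate}[label=(\alph*)]
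\item For every round-robin order,
\[
 \tau_\infty(\epsilon;f_0)\le96\,nD^2\lceil\log_2(1/\epsilon)\rceil.
\]
\item The midrange filter with step $\theta\in(0,1)$ reaches oscillation at most
$\epsilon$ within $C_\theta D^2\log(1/\epsilon)$ synchronous steps.
\end{enumerate}
\end{thm}

Here and below, subscripts list the only parameters on which a constant may
depend.  Part (a) has the same order as the scalar bound in
\cite[Proposition~1.4]{ANP}.  The factor $nD^2$ is optimal by
\cite[Theorem~1.3(b)]{ANP}, because a profile with values on a line stays on
that line.

\subsection{Consensus for finite $p$}

Define
\begin{equation}\label{eq:Lambda}
 \Lambda_p(n,d)=
 \begin{cases}
  (nd)^{1/(p-1)},&1<p\le2,\\
  nd^{(3-p)/(p-1)},&2<p<3,\\
  n,&p\ge3.
 \end{cases}
\end{equation}

\begin{thm}[Dimension-free $\ell^p$ bound]\label{thm:finite-p}
Let $1<p<\infty$, let $f_0:V\to H$ satisfy $\osc(f_0)\le1$, and let
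$0<\epsilon\le1/2$.  In the random order,
\[
 \E\tau_p(\epsilon;f_0)\le C_p\,n^2\Lambda_p(n,d)\log(n/\epsilon)
 \le C_p\,n^{\max\{2p/(p-1),\,3\}}\log(n/\epsilon).
\]
\end{thm}

For $H=\R$ this is \cite[Theorem~1.9]{ANP}, which also shows that the scale
$n^2\Lambda_p(n,d)$ is attained.  Thus the worst-case exponents, including their
transition at $p=3$, are the same in every dimension.

\subsection{Methods and organization}

The examples in Theorem~\ref{thm:slow} are twisted regular polygons, on which
the iteration reduces exactly to a one-dimensional recursion.  For
Theorem~\ref{thm:nonconvergence}, two such polygons produce steps of order
$k^{-2}$ in the $k$th cycle of updates.  A vertex with two nearly coincident
neighbors amplifies these steps to oscillations of order $k^{-1}$.  The
oscillations drive a triangle along a curve of equilibria, in a direction
determined by the order in which its three vertices are updated.

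Theorem~\ref{thm:lipschitz-consensus} follows from a maximum principle for a
combination of squared values and squared radii.  For
Theorem~\ref{thm:finite-p}, we order the vertices by a Gaussian projection and
estimate the flux through the resulting cuts.

Section~\ref{sec:related} reviews earlier work, and
Section~\ref{sec:preliminaries} collects the facts needed about smallest balls.
Sections~\ref{sec:polygons} and \ref{sec:nonconvergence} contain the
counterexamples.  Sections~\ref{sec:lipschitz} and \ref{sec:finite-p} prove the
consensus bounds.  Section~\ref{sec:conclusion} states two open questions.

\section{Related work}\label{sec:related}

For real values, infinity-harmonic extensions on finite graphs were studied by
Lazarus, Loeb, Propp, Stromquist, and Ullman \cite{LLPSU}, and algorithms for
weighted graphs were given by Kyng, Rao, Sachdeva, and Spielman \cite{KRSS}.
The closest quantitative work is that of Amir et al.\ \cite{ANP}.  Their
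consensus proof at $p=\infty$ propagates a concave modulus of continuity by
comparing a neighbor with the largest and smallest ones, which has no direct
analogue in the plane.  Gan, Peres, and Zuo \cite{GPZ} treated the scalar
boundary-value problem for finite $p$.  Gan \cite{Gan} obtained scalar consensus
bounds for particular graph families from the ratio of the total one-site energy
drop to the energy.  Section~\ref{sec:finite-p} uses this ratio, together with a
vector form of the drop-versus-residual estimates in \cite{ANP,Gan}.

For vector values, Sheffield and Smart \cite{SS} introduced tight extensions and
proved their existence and uniqueness on finite graphs.  Examples of nonunique
infinity-harmonic extensions appear in \cite{SS} and in
\cite[Section~5]{BHNS}, the latter with three boundary values.  Our triangle is
an instance of this known nonuniqueness.  What we add is a mechanism that keeps
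moving it through its equilibria.

The same local rule underlies the circumcenter algorithms for robot rendezvous,
beginning with Ando, Oasa, Suzuki, and Yamashita \cite{AOSY}.  Running times
were obtained by Mart\'inez, Bullo, Cort\'es, and Frazzoli \cite{MBCF} and by
Degener et al.\ \cite{Degener}.  In those models the graph is determined by the
current positions, whereas here it is fixed and arbitrary.  F\"ugger and Nowak
\cite{FN} proved dimension-free contraction for other averaging rules when every
two agents receive a common value.

Two of our tools are standard.  The maximum principle in
Section~\ref{sec:lipschitz} is a discrete form of Bernstein's method for
gradient estimates.  Gaussian projection is the usual way to transfer scalar
inequalities to Hilbert space.

\section{Preliminaries}\label{sec:preliminaries}

Projection onto the convex hull of a finite family $x$ strictly decreases the
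distance from an outside point to every $x_i$.  Hence $m_p(x)$ lies in this
convex hull for every $p\in(1,\infty]$.  All the iterations therefore stay in
the convex hull of the initial values, and $\osc(f_t)$ is nonincreasing.  In
particular, we may assume that $H$ has finite dimension.

The following description of the smallest enclosing ball is classical.

\begin{lem}\label{lem:ball}
Suppose that the closed ball with center $c$ and radius $\rho$ contains the
points $x_1,\ldots,x_k$.  It is their smallest enclosing ball if and only if
$c=\sum_i\lambda_ix_i$ for a probability vector $\lambda$ supported on
$\{i:|x_i-c|=\rho\}$.  In that case,
\begin{equation}\label{eq:variance}
 \sum_i\lambda_i|x_i-y|^2=\rho^2+|c-y|^2\qquad(y\in H).
\end{equation}
\end{lem}

\begin{proof}
Given $\lambda$, expanding the squares about $c$ proves \eqref{eq:variance}.
This identity shows that any other center needs a radius larger than $\rho$.  If
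no such $\lambda$ exists, a hyperplane strictly separates $c$ from the points on
the sphere.  Moving $c$ slightly toward that hyperplane then decreases
$\max_i|x_i-c|$.
\end{proof}

We shall use repeatedly that adding a point of the smallest enclosing ball to
the family does not change the ball.

\section{Twisted polygons}\label{sec:polygons}

\subsection{An exact one-dimensional reduction}

Identify $\R^2$ with $\C$.  Fix an integer $m\ge6$ and $\delta\in[0,1]$, and put
\[
 R=\sqrt{1+\delta},\quad \kappa=\cos\frac\pi m,\quad
 \gamma=\cos\frac{2\pi}m,\quad
 \zeta_j=e^{2\pi ij/m},\quad P_j=\frac{\zeta_j}{2\sin(\pi/m)},
\]
with indices modulo $m$.  The points $P_j$ form a regular polygon of side one.
Note that $\kappa\ge\sqrt3/2$ and $\gamma\ge1/2$.

The interior vertices $u_0,\ldots,u_{m-1}$ form a cycle.  Each $u_j$ also has
two boundary neighbors of its own, with values $P_j\pm R\zeta_j$.  We consider
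profiles of the form
\begin{equation}\label{eq:polygon-profile}
 f(u_j)=P_j+s_j\,i\zeta_j .
\end{equation}
For $s\ge0$, define
\begin{equation}\label{eq:F}
 F(s)=\max\left\{0,\frac{2\kappa s+s^2-\delta}{2\kappa+2\gamma s}\right\}.
\end{equation}
The derivative of the quotient has the sign of
$2\kappa^2+2\kappa s+\gamma s^2+\gamma\delta$, so $F$ is nondecreasing.  Also
$F(s)\le s$, since $2\gamma\ge1$.  Call $(s_j)$ \emph{admissible} if
\[
 0\le s_j\le1/4\quad\text{and}\quad s_j\ge F(s_{j+1})\qquad\text{for every }j.
\]
Every constant vector with entries in $[0,1/4]$ is admissible.

\begin{lem}[Polygon recursion]\label{lem:polygon}
If $(s_j)$ is admissible, then
\begin{equation}\label{eq:polygon-update}
 (Sf)(u_j)=P_j+F(s_{j+1})\,i\zeta_j,
\end{equation}
and the corresponding ball has radius at least one.  Every step of a relaxation
scheme preserves the form \eqref{eq:polygon-profile} and admissibility.
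\end{lem}

\begin{proof}
Use orthonormal coordinates with origin $P_j$ and axes $i\zeta_j,\zeta_j$.  The
two boundary neighbors are $(0,\pm R)$, and the point
$P_{j+1}+b\,i\zeta_{j+1}$ is
\begin{equation}\label{eq:next-point}
 (X,Y)=\Bigl(\kappa+\gamma b,\ -\sin\frac\pi m-b\sin\frac{2\pi}m\Bigr).
\end{equation}
Its squared distance from $(a,0)$ is
\[
 Q(a,b)=1+2\kappa(b-a)+a^2+b^2-2\gamma ab.
\]
Consequently, for $a,b\ge0$,
\begin{equation}\label{eq:Q-F}
 Q(a,b)\le R^2+a^2\quad\Longleftrightarrow\quad a\ge F(b),
\end{equation}
with equality on the left when $a=F(b)>0$.

Put $\sigma=F(s_{j+1})$, and consider the ball with center $(\sigma,0)$ and
squared radius $R^2+\sigma^2$.  The boundary neighbors lie on its sphere, and
$f(u_{j+1})$ lies in the ball by \eqref{eq:Q-F}.  The squared distance from
$f(u_{j-1})$ to the center is $Q(a,\sigma)$, where
$a=s_{j-1}\ge F(s_j)\ge F(\sigma)$.  If $a\le\sigma$, then \eqref{eq:Q-F} gives
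$Q(a,\sigma)\le R^2+a^2\le R^2+\sigma^2$.  If $a>\sigma$, then $2\gamma\ge1$
gives
\[
 Q(a,\sigma)-\sigma^2\le1-(a-\sigma)(2\kappa-a)\le R^2.
\]
Thus the ball contains all four neighbors.

If $\sigma=0$, the center is the midpoint of the boundary neighbors.  If
$\sigma>0$, then $f(u_{j+1})$ is on the sphere.  Take $b=s_{j+1}$ in
\eqref{eq:next-point} and put $\lambda=\sigma/X<1/3$.  Since $|Y|\le3/4$, the
number $Y'=-\lambda Y/(1-\lambda)$ satisfies $|Y'|<R$, and
\[
 (\sigma,0)=\lambda(X,Y)+(1-\lambda)(0,Y').
\]
In both cases the center is a convex combination of neighbors on the sphere, so
Lemma~\ref{lem:ball} proves \eqref{eq:polygon-update}.

After a step of \eqref{eq:scheme}, the new coordinates satisfy
$F(s_{j+1})\le s_j'\le s_j$.  Hence $s_j'\ge F(s_{j+1})\ge F(s_{j+1}')$, and
$(s_j')$ is admissible.
\end{proof}

\subsection{Slow approximation}

\begin{proof}[Proof of Theorem~\ref{thm:slow}]
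For (a), take $m=6$ and $\delta=1/(8T)$.  Then
\begin{equation}\label{eq:hexagon}
 F(s)=\max\left\{0,s-\frac{\delta}{\sqrt3+s}\right\}\ge s-\delta.
\end{equation}
For (b), take $m=8$ and $\delta=0$.  Then
\begin{equation}\label{eq:octagon}
 \frac1{F(s)}-\frac1s=\frac{\sqrt2-1}{2\kappa+s}\in
 \Bigl[\frac3{16},\frac14\Bigr],\qquad 0<s\le\frac14.
\end{equation}
In both cases $F(s)<s$ on $(0,1/4]$.

Start from $s_j=1/4$ for all $j$, and let $h$ be the profile with $s_j=0$ for
all $j$.  By Lemma~\ref{lem:polygon}, $h$ is infinity-harmonic, and each
$s_j(t)$ is nonincreasing, with some limit $s_j^\infty$.  The decrement at time
$t$ is $\theta_t(u_j)\bigl(s_j(t)-F(s_{j+1}(t))\bigr)$.  For a fair scheme, this
forces $s_j^\infty=F(s_{j+1}^\infty)$ for every $j$.  The largest limit is then
at most its own image under $F$, so it is zero.  Thus $f_t\to h$.

For any scheme, $\min_js_j(t+1)\ge F(\min_js_j(t))$.  In case (a),
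\eqref{eq:hexagon} gives $\min_js_j(t)\ge1/8$ for $t\le T$.  In case (b),
\eqref{eq:octagon} gives $\min_js_j(t)\ge4/(t+16)$.  All values have modulus
less than three, and dividing them by three proves the theorem.
\end{proof}

The longest edge of $h$, before this rescaling, has length $R$.  Any other
position of $u_j$ is at distance greater than $R$ from one of its boundary
neighbors.  This justifies the comment following Theorem~\ref{thm:slow}.

\section{Nonconvergence}\label{sec:nonconvergence}

\subsection{A triangle with a moving anchor}

Let $w_0,w_1,w_2$ be mutually adjacent vertices, with indices modulo three.
Each $w_j$ has one further neighbor, its \emph{anchor}, joined to it by an edge
called its \emph{spoke}.  Put $\omega=e^{2\pi i/3}$ and $\psi=\pi/12$.  In the
\emph{base configuration}, $w_j$ and its anchor have the values
\[
 W_j=z_0+\omega^jz_1,\qquad B_j=W_j+\sqrt3\,e^{i\psi}\omega^jz_1,
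\]
where $z_0,z_1\in\C$ are determined by $B_0=0$ and $W_0=-i/8$.  All six edges
have length $1/8$.

Up to a common complex factor, the vectors from $W_j$ to $B_j$, $W_{j+1}$, and
$W_{j-1}$ are $e^{i\psi}$, $e^{5\pi i/6}$, and $e^{-5\pi i/6}$.  Hence
$W_j=\lambda B_j+\alpha W_{j+1}+\beta W_{j-1}$, where $\lambda+\alpha+\beta=1$
and
\begin{equation}\label{eq:weights}
 \alpha=\lambda\Bigl(\frac{\cos\psi}{\sqrt3}-\sin\psi\Bigr),\qquad
 \beta=\lambda\Bigl(\frac{\cos\psi}{\sqrt3}+\sin\psi\Bigr).
\end{equation}
These weights are positive, and $\alpha<\beta$.

In this subsection the anchors of $w_1,w_2$ are fixed, and the anchor of $w_0$
has a prescribed value $ib$, with $b\in\R$.  A \emph{positive sweep} updates
$w_0,w_1,w_2$ in this order, and a \emph{negative sweep} updates $w_0,w_2,w_1$.

\begin{prop}[Ratchet]\label{prop:ratchet}
There are an integer $N\ge1$ and $\xi_*>0$ with the following property.  Suppose
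that
\[
 0<\xi_k\le\xi_*,\qquad \xi_{k+1}\ge\xi_k/2,\qquad \sum_{k\ge0}\xi_k=\infty.
\]
Start from the base configuration.  In cycle $k$, set $b=\xi_k$ and perform $N$
sweeps of sign $\varsigma_k$; then set $b=0$ and perform $N$ sweeps of sign
$-\varsigma_k$.  The signs can be chosen so that each $w_j$ always stays within
$1/100$ of $W_j$, but the positions of the triangle at the ends of the cycles do
not converge.
\end{prop}

\begin{proof}
\emph{Local coordinates.}
Let $\ell\in\R^6$ list the squared lengths of the three sides and the three
spokes, and write $\osc(\ell)=\max\ell-\min\ell$.  At the base configuration,
the differential of $\ell$ with respect to the positions of $w_0,w_1,w_2$ is
invertible.  Indeed, an element of its kernel preserves the sides to first
order, so it has the form $v_j=v+i\Omega\omega^jz_1$ with $v\in\C$ and
$\Omega\in\R$.  It also satisfies $\langle v_j,e^{i\psi}\omega^jz_1\rangle=0$
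for each $j$.  Summing these equations gives $3\Omega|z_1|^2\sin\psi=0$.  Hence
$\Omega=0$, and then $v=0$.  Thus $(\ell,b)$ are smooth local coordinates.  We
work in the cube
\[
 \mathcal N_\varepsilon=
 \{(\ell,b):\lVert\ell-\tfrac1{64}\one\rVert_\infty\le\varepsilon,\
 |b|\le\varepsilon\},
\]
where $\varepsilon$ is small enough that every $w_j$ is within $1/100$ of $W_j$.

\emph{Linearization.}
Since the weights in \eqref{eq:weights} are positive, the neighbors of $w_j$
form an acute triangle near the base configuration.  The update sends $w_j$ to
its circumcenter, so the new length vector $T_j(\ell,b)$ is a smooth function of
$(\ell,b)$.  Apply \eqref{eq:variance} with $y$ equal to the old position of
$w_j$.  The common new squared length of the three incident edges is a weighted
average of their old squared lengths, minus the squared displacement.  At the
base configuration the old lengths are equal and the displacement is zero.
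Therefore the $\ell$-derivative of $T_j$ there is the stochastic matrix $A_j$
that replaces the three coordinates incident to $w_j$ by their average with
weights $\lambda,\alpha,\beta$.

If $\ell$ is constant, then $w_j$ is already the circumcenter, whatever the
value of $b$.  Thus $T_j(\ell,b)-A_j\ell$ vanishes for constant $\ell$, and its
$\ell$-derivative is $O(\varepsilon)$ on $\mathcal N_\varepsilon$.  It follows
that
\begin{equation}\label{eq:linearization}
 \lVert T_j(\ell,b)-A_j\ell\rVert_\infty\le C\varepsilon\osc(\ell)
 \qquad\text{on }\mathcal N_\varepsilon.
\end{equation}
Let $e\in\R^6$ be the coordinate vector of the spoke at $w_0$.  Changing $b$ by
$h$ while the triangle stays fixed adds $(h/4+O(\varepsilon|h|))e$ to $\ell$,
because $B_0-W_0=i/8$.

\emph{The two linear responses.}
Let $M_+=A_2A_1A_0$ and $M_-=A_1A_2A_0$.  Apply positive linear sweeps to any
vector, and let $r_k$ be the value assigned at the $k$th update.  For $k\ge4$,
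\begin{equation}\label{eq:renewal}
 r_k=\beta r_{k-1}+\alpha r_{k-2}+\lambda r_{k-3}.
\end{equation}
The coefficients are positive and sum to one, so $r_k$ converges.  After the
first sweep, each coordinate equals one of the last three assigned values.
Hence $M_+^Nv$ tends to a constant vector for every $v$.

For $v=e$ we have $r_1=\lambda$, and \eqref{eq:renewal} holds for all $k\ge2$ if
we put $r_0=r_{-1}=0$.  The quantity
$r_k+(\alpha+\lambda)r_{k-1}+\lambda r_{k-2}$ is then independent of $k\ge1$ and
equals $\lambda$.  Negative sweeps interchange $\alpha$ and $\beta$.  Therefore
\[
 M_\pm^Ne\longrightarrow\pi_\pm\one,\qquad
 \pi_+=\frac{\lambda}{1+\alpha+2\lambda}>
 \frac{\lambda}{1+\beta+2\lambda}=\pi_-.
\]
Put $\mu=\pi_+-\pi_-\in(0,1)$ and $\eta=\mu/240$.  Fix $N$ so that, for both
signs and all $v\in\R^6$,
\begin{equation}\label{eq:choice-N}
 \osc(M_\pm^Nv)\le\eta\osc(v),\qquad
 \lVert M_\pm^Ne-\pi_\pm\one\rVert_\infty\le\eta.
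\end{equation}

\emph{One cycle.}
A \emph{stroke} is a change of $b$ by $h$ followed by $N$ sweeps of one sign.
Suppose that a stroke starts in $\mathcal N_{\varepsilon/2}$ with
\begin{equation}\label{eq:stroke-hypothesis}
 \osc(\ell)\le12\eta|h|\le|h|.
\end{equation}
By \eqref{eq:linearization}, each update changes $\ell$ by at most a constant
times its current oscillation.  The total change during the stroke is therefore
at most $C_N|h|$, and the stroke stays in $\mathcal N_\varepsilon$ if $|h|$ is
small compared with $\varepsilon$.  Its final vector $\ell'$ satisfies
\[
 \lVert\ell'-M_\pm^N(\ell+\tfrac h4e)\rVert_\infty\le C_N\varepsilon|h|.
\]
Fix $\varepsilon$ so that $C_N\varepsilon\le2\eta$.  All coordinates of
$M_\pm^N\ell$ lie between $\min\ell$ and $\max\ell$.  Together with
\eqref{eq:choice-N} and \eqref{eq:stroke-hypothesis}, this gives
\begin{equation}\label{eq:stroke}
 \osc(\ell')\le6\eta|h|,\qquad
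 \bigl|\min\ell'-\min\ell-\pi_\pm h/4\bigr|\le15\eta|h|.
\end{equation}
Initially $\osc(\ell)=0$, and each stroke is at least half as large as the
preceding one.  The first inequality in \eqref{eq:stroke} therefore preserves
\eqref{eq:stroke-hypothesis}.  Apply the second with $h=\xi_k$ and then with
$h=-\xi_k$.  Cycle $k$ changes $\min\ell$ by $\varsigma_k\nu_k$, where
\begin{equation}\label{eq:cycle}
 \mu\xi_k/8\le\nu_k\le3\mu\xi_k/8.
\end{equation}

\emph{Choice of signs.}
Take $\varsigma_k=+1$ until a cycle ends with $\min\ell\ge1/64+\varepsilon/4$.
Then take $\varsigma_k=-1$ until a cycle ends with
$\min\ell\le1/64-\varepsilon/4$, and repeat.  If $\xi_*$ is small compared with
$\varepsilon$, then \eqref{eq:stroke} and \eqref{eq:cycle} show inductively that
every stroke starts in $\mathcal N_{\varepsilon/2}$.  Each phase ends after
finitely many cycles, by \eqref{eq:cycle} and $\sum_k\xi_k=\infty$.  Hence
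$\min\ell$ does not converge along the ends of the cycles.  At those times
$b=0$, so the positions of the triangle do not converge.
\end{proof}

\subsection{Generating the anchor motion}

It remains to produce the motion of the anchor by Lipschitz learning with a
fixed boundary.

\begin{proof}[Proof of Theorem~\ref{thm:nonconvergence}]
Take two copies of the polygon of Section~\ref{sec:polygons} with $m=8$ and
$\delta=0$.  Start both with all $s_j$ equal to a small number
$\sigma_0\in(0,1/4]$.  A sweep of a polygon updates $u_7,u_6,\ldots,u_0$ in this
order.  By Lemma~\ref{lem:polygon}, after $k$ sweeps $s_0$ equals
$\sigma_k=F^{8k}(\sigma_0)$, where the exponent denotes iteration.  By
\eqref{eq:octagon}, $1/\sigma_{k+1}-1/\sigma_k\in[3/2,2]$.  Consequently,
\begin{equation}\label{eq:sigma}
 \sigma_{k+1}\ge\tfrac23\sigma_k,\qquad
 \sigma_k-\sigma_{k+1}\ge\sigma_k^2,\qquad
 \sum_k\sigma_k=\infty.
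\end{equation}
Let $o,o'$ be the two copies of $u_0$, with coordinates $s_0=\sigma$ and
$s_0=\sigma'$.  Move the polygons rigidly so that their values are
\[
 f(o)=\Bigl(\frac14,\frac12\Bigr)+\frac{\sigma}{25}(24,7),\qquad
 f(o')=\Bigl(\frac14,-\frac12\Bigr)+\frac{\sigma'}{25}(-24,7).
\]

Add the triangle in its base configuration, with boundary vertices of values
$B_1,B_2$ as the anchors of $w_1,w_2$.  Add two more interior vertices $q$ and
$y$.  The neighbors of $q$ are $o,o',y$.  The neighbors of $y$ are $q$, $w_0$,
and two boundary vertices of values $(\pm1/4,0)$.  Thus $y$ is the anchor of
$w_0$.  Initially $f(q)=(1/4,0)$ and $f(y)=(0,0)$.  The graph is connected, has
$16+3+2=21$ interior vertices, and has maximum degree five.

Cycle $k\ge0$ consists of the following updates.
\begin{enumerate}[label=(\roman*)]
\item Update $q$ and then $y$.  Perform $N$ triangle sweeps of sign
$\varsigma_k$.
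\item Sweep the first polygon.
\item Update $q$ and then $y$.  Perform $N$ triangle sweeps of sign
$-\varsigma_k$.
\item Sweep the second polygon.
\end{enumerate}
Each cycle has length $6N+20$ and contains every interior vertex.  This proves
(a), with $K=12N+40$.

We first compute a modified process in which $o$ and $o'$ ignore $q$, the vertex
$q$ ignores $y$, and $y$ ignores $w_0$.  In this process the polygons evolve as
above, and an update sends $q$ to the midpoint
\[
 \Bigl(\frac14+\frac{12}{25}(\sigma-\sigma'),\
 \frac7{50}(\sigma+\sigma')\Bigr).
\]
In step (i), $\sigma=\sigma'=\sigma_k$, so $f(q)=(1/4,7\sigma_k/25)$.  This point
and $(\pm1/4,0)$ form a right triangle.  Hence $y$ moves to the midpoint of the
hypotenuse, which is $(0,\xi_k)$ with $\xi_k=7\sigma_k/50$.

In step (iii), $\sigma=\sigma_{k+1}$ and $\sigma'=\sigma_k$.  Put
$x=12(\sigma_k-\sigma_{k+1})/25$.  By \eqref{eq:sigma},
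$12\sigma_k^2/25\le x\le1/4$, and so
\[
 |f(q)|^2\le\Bigl(\frac14-x\Bigr)^2+\frac{49}{625}\sigma_k^2
 \le\frac1{16}-\frac x4+\frac{49}{625}\sigma_k^2<\frac1{16}.
\]
Thus $f(q)$ lies in the smallest ball containing $(\pm1/4,0)$, and $y$ returns
to the origin.

For small $\sigma_0$, \eqref{eq:sigma} shows that $(\xi_k)$ satisfies the
hypotheses of Proposition~\ref{prop:ratchet}.  With the signs given there, the
modified process does not converge.

Finally, we check that at every update the ignored neighbor lies in the ball
that was used.  At $o$ or $o'$, the radius is at least one, and $f(q)$ is at
distance $1/2+O(\sigma_0)$ from the center.  At $q$, the radius is
$1/2+O(\sigma_0)$, and $f(y)$ is at distance $1/4+O(\sigma_0)$ from the center.
At $y$, the radius is at least $1/4$, and $f(w_0)$ is at distance at most
$1/8+1/100+O(\sigma_0)$ from the center.  These estimates are uniform in time.
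For small $\sigma_0$, induction on the updates shows that the modified process
is exactly Lipschitz learning on the whole graph.  This proves (b).
\end{proof}

\begin{rem}
At every update in Sections~\ref{sec:polygons} and \ref{sec:nonconvergence}, the
old value of the vertex lies in the new ball, provided $\sigma_0$ is small.  Both
counterexamples therefore remain valid if each vertex is counted among its own
neighbors.
\end{rem}

\section{Consensus for Lipschitz learning}\label{sec:lipschitz}

In this section there is no boundary.  Put $R=\osc(f_0)$ and choose one of the
initial values as the origin.  Every point in the convex hull of the initial
values then has norm at most $R$.

\subsection{A maximum principle for values and radii}

For $s\ge1$, $x\in H$, and $a\ge0$, define
\[
 \Psi_s(x,a)=|x|^2+sa-R^2.
\]

\begin{lem}[One-step contraction]\label{lem:bernstein}
Let $(x_i)$ be a finite family with $|x_i|\le R$, whose smallest enclosing ball
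has center $c$ and radius $\rho$.  Suppose that some $y\in H$ satisfies
$|x_i-y|^2\le a_i$ for every $i$.  Then $\rho^2\le\max_ia_i$ and
\[
 \Psi_s(c,\rho^2)\le\Bigl(1-\frac1s\Bigr)\max_i\Psi_s(x_i,a_i).
\]
\end{lem}

\begin{proof}
Applying \eqref{eq:variance} at $y$ and at the origin gives
\[
 \rho^2\le\sum_i\lambda_ia_i,\qquad |c|^2+\rho^2=\sum_i\lambda_i|x_i|^2.
\]
Hence $\Psi_s(c,\rho^2)\le\sum_i\lambda_i\bigl(|x_i|^2-R^2+(s-1)a_i\bigr)$.
Since $|x_i|^2-R^2\le0$, the expression in parentheses is at most
$(1-1/s)\Psi_s(x_i,a_i)$.
\end{proof}

\begin{lem}\label{lem:dyadic}
Let $0<\theta\le1$.  Suppose that $(A_t)_{t\ge0}$ is nonincreasing, that
$A_0\le R^2$, and that
\begin{equation}\label{eq:A-recursion}
 A_{t+k}\le R^2/s+e^{-\theta k/s}A_t\qquad(t,k\ge0,\ s\ge1).
\end{equation}
Then $A_t\le24R^2/(\theta t)$ for every $t\ge1$.
\end{lem}

\begin{proof}
If $A_t\le4^{-j}R^2$, take $s=8\cdot4^j$ and
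$k=\lceil17\cdot4^j/\theta\rceil\le18\cdot4^j/\theta$.  Since $e^{-17/8}<1/8$,
we get $A_{t+k}\le4^{-j-1}R^2$.  Summing these times shows that
$A_t\le4^{-J}R^2$ whenever $\theta t\ge6\cdot4^J$.  Take the largest such
integer $J\ge0$.  If there is none, the claim follows from $A_t\le R^2$.
\end{proof}

\subsection{Round robin and the midrange filter}

\begin{proof}[Proof of Theorem~\ref{thm:lipschitz-consensus}]
(a) Let $a(u)$ be the squared radius used at the latest update of $u$, with
$a(u)=R^2$ before its first update.  Just before $u$ is updated,
\[
 |f(v)-f(u)|^2\le a(v)\qquad(v\sim u).
\]
This is clear if $v$ has never been updated.  Otherwise, the round-robin order
ensures that $u$ has not moved since the latest update of $v$.  Thus
Lemma~\ref{lem:bernstein} applies with $y=f(u)$.

After $t$ sweeps, put $A_t=\max_ua(u)$ and
$Z_t=\max\{0,\max_u\Psi_s(f(u),a(u))\}$.  By the lemma, neither maximum
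increases at an update, and $Z_{t+1}\le(1-1/s)Z_t$.  Moreover,
\begin{equation}\label{eq:Z-A}
 sA_t-R^2\le Z_t\le sA_t.
\end{equation}
This proves \eqref{eq:A-recursion} with $\theta=1$, so $A_t\le24R^2/t$.

The squared length of an edge is at most the value of $a$ at its more recently
updated endpoint.  The oscillation after $t$ sweeps is therefore at most
$D\sqrt{A_t}$, which is at most $R/2$ for $t=96D^2$.  Restarting the argument
after every $96D^2$ sweeps proves (a).

(b) For the filter, the reference point $y$ will be an average of past values.
Define
\[
 g_0=f_0,\qquad g_{t+1}=(1-\theta)g_t+\theta f_t,\qquad
 a_t(u)=\max_{v\sim u}|f_t(u)-g_t(v)|^2.
\]
Let $\rho_t(u)$ be the radius of the smallest ball containing
$(f_t(v))_{v\sim u}$.  Since $|f_t(v)-g_t(u)|^2\le a_t(v)$ for $v\sim u$,
Lemma~\ref{lem:bernstein} applies to this ball with $y=g_t(u)$.  Also,
\[
 f_{t+1}(u)-g_{t+1}(v)=(1-\theta)\bigl(f_t(u)-g_t(v)\bigr)
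 +\theta\bigl((Sf_t)(u)-f_t(v)\bigr).
\]
Convexity gives $a_{t+1}(u)\le(1-\theta)a_t(u)+\theta\rho_t(u)^2$, and hence
\[
 \Psi_s(f_{t+1}(u),a_{t+1}(u))\le(1-\theta)\Psi_s(f_t(u),a_t(u))
 +\theta\Psi_s\bigl((Sf_t)(u),\rho_t(u)^2\bigr).
\]
Define $A_t$ and $Z_t$ as before, now using $f_t$ and $a_t$.  Then $A_t$ is
nonincreasing and $Z_{t+1}\le(1-\theta/s)Z_t$.  By \eqref{eq:Z-A} and
Lemma~\ref{lem:dyadic}, $A_t\le24R^2/(\theta t)$.

It remains to compare $f_t$ with $g_t$.  We have
\[
 f_{t+1}-g_{t+1}=(1-2\theta)(f_t-g_t)+\theta(Sf_t-g_t).
\]
Since $(Sf_t)(u)$ is a convex combination of the neighboring values,
$\lVert Sf_t-g_t\rVert_\infty\le\sqrt{A_t}$.  Iterating from time $t$ to time
$2t$ yields
\[
 \lVert f_{2t}-g_{2t}\rVert_\infty
 \le|1-2\theta|^tR+\frac{\theta\sqrt{A_t}}{1-|1-2\theta|}
 \le\frac{C_\theta R}{\sqrt t}.
\]
Every edge at time $2t$ consequently has length at most $C_\theta R/\sqrt t$.
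The oscillation halves within $C_\theta D^2$ steps, and restarting proves (b).
\end{proof}

\section{Consensus for finite $p$}\label{sec:finite-p}

Fix $1<p<\infty$.  For a profile $f$ and an edge $e=\{u,v\}$, write
$l_e=|f(u)-f(v)|$.  Define the energy and the residuals by
\[
 \cE_p(f)=\sum_el_e^p,\qquad
 J_u=\sum_{v\sim u}l_{uv}^{p-2}\bigl(f(u)-f(v)\bigr),\qquad
 J=\sum_u|J_u|.
\]
Edges of length zero contribute zero.  Let $\cD_p(f,u)$ be the decrease in
$\cE_p$ caused by an update at $u$.

\subsection{Flux through Gaussian cuts}

\begin{lem}[Flux estimates]\label{lem:flux}
Every profile $f:V\to H$ satisfies
\begin{equation}\label{eq:flux}
 \max_el_e^{p-1}\le J,\qquad
 \sum_el_e^{p-1}\le nJ,\qquad
 \sum_el_e^{(p-1)/2}\le C_pn\sqrt J.
\end{equation}
\end{lem}

\begin{proof}
Let $\Gamma$ be a standard Gaussian vector in $H$, and put
$\phi(u)=\langle f(u),\Gamma\rangle$.  Rank the vertices by increasing $\phi$,
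breaking ties by a fixed order.  For $e=\{u,v\}$, let $k_e\ge1$ be the absolute
difference of the ranks of its endpoints, and put
\[
 y_e=l_e^{p-2}|\phi(u)-\phi(v)|,\qquad
 J^\Gamma=\sum_u|\langle J_u,\Gamma\rangle|.
\]
Sum $\langle J_u,\Gamma\rangle$ over the vertices above a given rank.  The
internal edges cancel, leaving the sum of $y_e$ over the edges crossing that
cut.  This sum is at most $J^\Gamma$.  Since $e$ crosses exactly $k_e$ of the
$n-1$ cuts,
\begin{equation}\label{eq:cuts}
 y_e\le J^\Gamma,\qquad \sum_ek_ey_e\le nJ^\Gamma.
\end{equation}
Now $\E y_e=\sqrt{2/\pi}\,l_e^{p-1}$ and $\E J^\Gamma=\sqrt{2/\pi}\,J$.  Taking
expectations proves the first two bounds.

For the third, put $b_e=l_e^{(p-1)/2}$ and
\[
 N_u=\{v\sim u:\ 0<l_{uv}\le\phi(v)-\phi(u)\le2l_{uv}\}.
\]
Let $v\in N_u$.  At most $k_{uv}$ vertices $w\in N_u$ have rank no larger than
that of $v$.  Each of them satisfies $l_{uw}\le2l_{uv}$, and therefore
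\[
 y_{uv}\ge b_{uv}^2\ge2^{-(p-1)/2}b_{uv}b_{uw}.
\]
Summing over these pairs gives
\[
 \sum_{v\in N_u}k_{uv}y_{uv}\ge c_p\Bigl(\sum_{v\in N_u}b_{uv}\Bigr)^2.
\]
A neighbor $v$ with $l_{uv}>0$ belongs to $N_u$ with a fixed positive
probability, namely that of a standard normal variable lying in $[1,2]$.  Also,
$v\in N_u$ and $u\in N_v$ cannot both hold.  Jensen's inequality and
\eqref{eq:cuts} now give
\[
 \sum_u\Bigl(\sum_{v\sim u}b_{uv}\Bigr)^2
 \le C_p\E\sum_ek_ey_e\le C_pnJ.
\]
Cauchy--Schwarz in $u$ completes the proof.
\end{proof}

\subsection{The energy drop}

\begin{prop}\label{prop:drop}
Every profile $f:V\to H$ satisfies
\[
 \sum_u\cD_p(f,u)\ge\frac{c_p}{n\Lambda_p(n,d)}\,\cE_p(f).
\]
\end{prop}

\begin{proof}
We may assume that $f$ is nonconstant, so that $J>0$ by \eqref{eq:flux}.  Both
sides are homogeneous of degree $p$, and we normalize $J=1$.  Then
\eqref{eq:flux} gives
\[
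 l_e\le1,\qquad \cE_p(f)\le n,\qquad \sum_el_e^{(p-1)/2}\le C_pn.
\]

Write $\Lambda=\Lambda_p(n,d)$.  Put $A=\sum_el_e^{p-2}$ if $p>2$, and $A=0$ if
$p\le2$.  For $p\ge3$ we have $p-2\ge(p-1)/2$, so $A\le C_pn$.  For $2<p<3$,
H\"older's inequality with $\vartheta=2(p-2)/(p-1)$ gives
\[
 A\le(C_pn)^\vartheta|E|^{1-\vartheta}\le C_pnd^{(3-p)/(p-1)}.
\]
Using also $d\le n$ in \eqref{eq:Lambda}, we obtain in all cases
\begin{equation}\label{eq:A-Lambda}
 A\le C_p\Lambda,\qquad |E|\le\Lambda^{p-1}.
\end{equation}

For $a,z\in H$,
\[
 |a-z|^p\le|a|^p-p|a|^{p-2}\langle a,z\rangle
 +C_p\bigl(\one_{\{p>2\}}|a|^{p-2}|z|^2+|z|^p\bigr).
\]
For $p>2$ this is Taylor's theorem.  For $p\le2$ it follows from the
$(p-1)$-H\"older continuity of $a\mapsto|a|^{p-2}a$.  The constant is independent
of $H$, since only the span of $a$ and $z$ is involved.

For $h>0$, compare the update at $u$ with the move from $f(u)$ to
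$f(u)-hJ_u/|J_u|$; if $J_u=0$, use $\cD_p(f,u)\ge0$.  Summing over $u$ gives
\[
 \sum_u\cD_p(f,u)\ge ph-C_p\bigl(Ah^2+|E|h^p\bigr).
\]
Take $h=c_p/\Lambda$ with $c_p$ sufficiently small.  By \eqref{eq:A-Lambda}, the
right side is at least $h/2$.  Since $\cE_p(f)\le n$, the proposition follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:finite-p}]
Put $U=n^2\Lambda_p(n,d)$.  Averaging Proposition~\ref{prop:drop} over the
selected vertex and iterating gives $\E\cE_p(f_t)\le n^2e^{-c_pt/U}$.
H\"older's inequality along a path gives $\osc(f)^p\le n^{p-1}\cE_p(f)$.  Hence,
by Markov's inequality,
\[
 \Pr(\tau_p(\epsilon;f_0)>t)
 \le\min\{1,n^{p+1}\epsilon^{-p}e^{-c_pt/U}\}.
\]
Summing over $t\ge0$ proves the first bound, and $d\le n$ gives the second.
\end{proof}

\section{Conclusion and open problems}\label{sec:conclusion}

With a boundary, two dimensions suffice to destroy both the convergence of
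Lipschitz learning along every fair order and any rate depending only on the
graph.  Without a boundary, the worst-case scalar rates survive in every Hilbert
space for randomized $\ell^p$ relaxation with $p<\infty$ and for round-robin
Lipschitz learning.

Theorem~\ref{thm:slow} covers every relaxation scheme, but
Theorem~\ref{thm:nonconvergence} uses a specially chosen order.  We have not
decided whether the most common schemes always converge.

\begin{question}[Convergence of the standard schemes]
For vector-valued boundary data, does Lipschitz learning always converge in the
round-robin order, or almost surely in the random order?  Does the midrange
filter with a constant step $\theta\in(0,1)$ always converge?
\end{question}

The proof of Theorem~\ref{thm:lipschitz-consensus} needs a single reference
point $y$ in Lemma~\ref{lem:bernstein}.  In the random order, the neighbors of a
vertex may have seen it at different positions during their latest updates, and
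the argument does not apply.

\begin{question}[Consensus in the random order]
For vector values without a boundary and $\osc(f_0)\le1$, is
$\E\tau_\infty(1/2;f_0)$ bounded by a polynomial in $n$ in the random order?
\end{question}

\end{document}
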